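\documentclass[11pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{properties}[equation]{Properties}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\am}{\operatorname{ar}}
\newcommand{\hm}{\operatorname{ha}}

\begin{document}

\title[$t$-independent operators in higher codimension]{An $A_\infty$ theorem for $t$-independent operators in domains with lower dimensional boundaries}
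\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the elliptic measure of $-\dv(|t|^{1-m}A(x)\nabla)$ in $\R^{d+m}\setminus\R^d$ is an $A_\infty$ weight for every real, bounded measurable, elliptic matrix $A(x)$. This extends the theorem of Hofmann, Kenig, Mayboroda and Pipher to every codimension. The matrix may also be a Lipschitz function of $t/|t|$. If it is only a measurable function of $t/|t|$, then mutual absolute continuity can fail, even in the symmetric case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, history, main results}

The elliptic measure of an operator $-\dv A\nabla$ in the half-space $\{(x,t):t>0\}$ can be singular with respect to Lebesgue measure, as was shown by Caffarelli, Fabes and Kenig \cite{CFK} and by Modica and Mortola \cite{MM}. Two classical hypotheses exclude this and yield the $A_\infty$ property. One is the Carleson measure condition on $\nabla A$ of Kenig and Pipher \cite{KP}. The other is that $A$ be independent of $t$, with no regularity at all in $x$. The latter case was treated by Jerison and Kenig \cite{JK} for symmetric matrices, by Kenig, Koch, Pipher and Toro \cite{KKoPT} in the plane, and by Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP} in general. There are extensions to weights in the $x$ variable \cite{HLM}, to antisymmetric parts in $BMO$ \cite{HLMP}, and to matrices with an integrable $t$-derivative \cite{U}.

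David, Feneuil and Mayboroda \cite{DFM1} constructed an elliptic measure on boundaries of codimension $m\ge2$. When the boundary is flat, their operators are
\begin{equation}\label{op}
L=-\dv\big(|t|^{1-m}A\nabla\big),\qquad (x,t)\in\R^d\times(\R^m\setminus\{0\}),
\end{equation}
with $A$ uniformly elliptic. Carleson conditions have been studied extensively in this setting; see \cite{DFM2}, \cite{FMZ}, \cite{MP}, \cite{F2}, and \cite{DM}, \cite{F1} for uniformly rectifiable boundaries. The $t$-independent theory has had no counterpart, except for operators of special form, such as those which reduce to codimension one by rotation invariance. To our knowledge it was open whether $A=A(x)$ implies the $A_\infty$ property, even for symmetric $A$. The proofs in codimension one use that $\partial_tu$ is a solution whenever $u$ is, and the weight in \eqref{op} destroys this. Moreover, $|t|$ is in general not a solution even when $A$ is constant.

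We settle this problem. There are two ways to read $t$-independence when $m\geq2$, and they lead to opposite answers. If $A=A(x)$, or more generally if $A=A(x,t/|t|)$ is Lipschitz in its second variable, then the elliptic measure is in $A_\infty$ (Theorem \ref{main}). If one only asks that $A$ be independent of $|t|$, then a set of positive Lebesgue measure may have elliptic measure zero (Theorem \ref{counter}).

The positive result rests on the local $Tb$ method for square functions. Local $Tb$ theorems originate with Christ \cite{Ch}. Their square function form comes from the solution of the Kato problem \cite{AHLMcT}, and was developed by Hofmann \cite{H} and by Grau de la Herr\'an and Mourgoglou \cite{GM}. We follow the scheme of \cite{GM}: a stopping time on the averages of a test function, a Coifman--Meyer splitting, and an absorption argument. The test functions and the treatment of vectors are those of \cite{AHLMcT}. The method shows that at each location and scale $A$ acts like a matrix independent of $x$, up to an error satisfying a Carleson condition. For these simpler matrices we find the Green function with pole at infinity by solving an equation on the sphere, and we then glue the pieces together. The correctors and weak norms of fluxes that we use are standard in homogenization \cite{AKM}. Related resolvent constructions appear in \cite{HKMP}, and periodic correctors were applied to elliptic measure in \cite{DGQM}.

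The counterexample produces a Riesz product, in the spirit of the classical examples. The difficulty is to obtain the necessary oscillation in $|t|$ from coefficients which do not depend on $|t|$. We do this with iterated laminates, for whose algebra see \cite{Mi} and \cite{T}. Their arrangement in a binary tree was suggested by Karagulyan's work \cite{Ka} on directional Hilbert transforms.

\section{Notation and Preliminaries}

\begin{list}{\labelitemi}{\leftmargin=1em}
\item Throughout, $d\ge1$, $m\ge2$, $n=d+m$ and $\Omega=\{X=(x,t)\in\R^d\times\R^m:t\neq0\}$. We put $r=|t|$, $\theta=t/|t|\in\Sp:=\Sp^{m-1}$ and $w=r^{1-m}$, so that $w\,dt=dr\,d\theta$.
\item Vectors of $\R^d$ and $\R^m$ are regarded as \emph{horizontal} and \emph{vertical} vectors of $\R^n$. The operators $\dv_x$ and $\dv_t$ act on the corresponding components. The dot product on $\CC^n$ is bilinear.
\item The constants implicit in $\lesssim$ and $\approx$ depend only on $d$, $m$ and the constants in the hypotheses.
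\item The letters $Q,R$ stand for dyadic cubes of $\R^d$. We write $\ell(Q)$ for the side length, $x_Q$ for the center, $\lambda Q$ for the open concentric dilate, and $\E_Qf$ for the mean of $f$ on $Q$.
\item For a vertical field $Y=Y(\theta)$ with tangential part $Y^{\tan}$ we have
\begin{equation}\label{divS}
\dv_t(wY)=r^{-1}w\,\dv_{\Sp}Y^{\tan}.
\end{equation}
\end{list}

\begin{definition}
A measurable square matrix function $A$ is \emph{elliptic}, with constant $\Lambda\geq 1$, if $\re A\xi\cdot\bar\xi\ge\Lambda^{-1}|\xi|^2$ and $|A\xi|\le\Lambda|\xi|$ for all complex $\xi$. A matrix on $\Omega$ is \emph{radially independent} if it is a function of $(x,\theta)$ alone. A \emph{solution} is a real $u\in H^1_{loc}$ with $Lu=0$ weakly, where $L$ is given by \eqref{op}.
\end{definition}

The next lemma collects the basic theory from \cite[Chapters 8--11]{DFM1}; see also \cite{MP}. The \emph{energy} of $u$ is $\iint|\nabla u|^2w$.

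\begin{lemma}\label{basic}
Let $A$ be real and elliptic in $\Omega$.
\begin{itemize}
\item[(1)] Each $f\in C_c^\infty(\R^d)$ is the trace of exactly one solution $u$ of finite energy, and this energy is bounded in terms of $f$ and $\Lambda$. One has $u(X)=\int f\,d\omega^X$, where the \emph{elliptic measures} $\omega^X=\omega_A^X$ are mutually absolutely continuous, locally doubling probability measures.
\item[(2)] Let $B$ be a ball of radius $\rho$ centered at $x\in\R^d$, and let $X_B=(x,t)$ with $|t|=\rho$. Let $u,v$ be positive solutions in $CB\cap\Omega$, with finite energy and zero trace on $CB\cap\R^d$, where $C$ is a large dimensional constant. Then
$$\sup_Bu\lesssim u(X_B),\qquad \iint_B|\nabla u|^2w\lesssim\rho^{d-1}u(X_B)^2,\qquad \sup_{B\cap\Omega}\frac uv\lesssim\inf_{B\cap\Omega}\frac uv.$$
\item[(3)] Let $A$ be symmetric. The Green function $G_X$ is a positive solution in $\Omega\setminus\{X\}$, with finite energy away from $X$ and zero trace, and
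$$\int f\,d\omega^X=-\iint A\nabla G_X\cdot\nabla f\,w,\qquad f\in C_c^\infty(\R^n\setminus\{X\}).$$
\end{itemize}
\end{lemma}

\begin{definition}
We write $\omega\in A_\infty$ if, for every ball $B$ as above, $\omega^{X_B}$ is given on $B\cap\R^d$ by a Muckenhoupt $A_\infty$ weight, with constants independent of $B$.
\end{definition}

The following criterion is proved in \cite[Section 8]{DFM2}. In codimension one it is due to Kenig, Kirchheim, Pipher and Toro \cite{KKiPT}.

\begin{lemma}\label{criterion}
Let $A$ be real and elliptic. Suppose that there is a constant $C$ such that all bounded solutions $u$ in $\Omega$ and all dyadic cubes $R$ satisfy
\begin{equation}\label{CME}
\int_R\int_{|t|<\ell(R)}|\nabla u|^2\,|t|^{2-m}\,dt\,dx\le C\|u\|_\infty^2|R|.
\end{equation}
Then $\omega\in A_\infty$, with constants depending only on $C,\Lambda,d,m$.
\end{lemma}

We can now state our results.

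\begin{theorem}\label{main}
Let $A=A(x,\theta)$ be real, elliptic and radially independent, and assume that
\begin{equation}\label{lip}
|A(x,\theta)-A(x,\theta')|\le\Lambda|\theta-\theta'|,\qquad x\in\R^d,\quad\theta,\theta'\in\Sp.
\end{equation}
Then \eqref{CME} holds and $\omega\in A_\infty$, with constants depending only on $\Lambda,d,m$. In particular, this is so for every real elliptic matrix $A=A(x)$.
\end{theorem}

\begin{corollary}
Let $\Gamma$ be the graph of any Lipschitz map $\varphi:\R^d\to\R^m$, and let $A(x)$ be real and elliptic. Then the elliptic measure of $-\dv(|t-\varphi(x)|^{1-m}A(x)\nabla)$ in $\R^n\setminus\Gamma$ is in $A_\infty$ with respect to $\mathcal H^d|_\Gamma$.
\end{corollary}

Indeed, the bi-Lipschitz map $(x,t)\mapsto(x,t+\varphi(x))$ has a Jacobian matrix which depends only on $x$, so the pulled back operator falls under Theorem \ref{main}.

\begin{theorem}\label{counter}
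For all $d\ge1$ and $m\ge2$ there exist a real, symmetric, elliptic, radially independent matrix $A$ and a compact set $E\subset\R^d$ such that $|E|>0$ and $\omega^X_A(E)=0$ for all $X\in\Omega$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the $A_\infty$ theorem of \cite{HKMP}: let $A(x,\theta)$ act as a given matrix $A_0(x)$ on $\R^d\oplus\R\theta$ and as the identity on the orthogonal complement, and consider solutions $u(x,|t|)$. We do not determine the least angular regularity which could replace \eqref{lip}.
\end{remark}

Theorem \ref{main} is proved in Section \ref{s3} and Theorem \ref{counter} in Section \ref{s4}. The two sections are independent.

\section{Proof of Theorem \ref{main}}\label{s3}

The proof depends on the following discrete local $Tb$ lemma.

\begin{lemma}\label{Tb}
For each dyadic cube $Q$ let $T_Q$ be a linear map from $\CC^n$ to a Hilbert space, with $\|T_Q\|\le C_0$, where $C_0\geq 1$. Assume that for every dyadic cube $R$ and every unit vector $p\in\CC^n$ there is a function $b:R\to\CC^n$ with
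\begin{align}
&\re \E_Rb\cdot\bar p\ge\tfrac34,\qquad \E_R|b|^2\le C_0,\label{Tb1}\\
&\sum_{Q\subseteq R}\|T_Q\E_Qb\|^2|Q|\le C_0|R|.\label{Tb2}
\end{align}
Then $\sum_{Q\subseteq R}\|T_Q\|^2|Q|\lesssim|R|$ for every $R$.
\end{lemma}

We proceed as follows. We define maps $T_Q$ which measure how far a matrix $B(x)$ is from acting like a constant near $Q$, and verify the conditions of the lemma for them. After proving the lemma, we restore the angular variable and solve the model problem on the sphere. Finally we assemble a weight comparable to $|t|$ and integrate by parts against it.

\subsection{Correctors satisfy the conditions of Lemma \ref{Tb}}\label{s31}

Let $B=B(x)$ be a complex elliptic $n\times n$ matrix on $\R^d$. For $s>0$ and $F\in(L^2+L^\infty)(\R^d;\CC^n)$, define the \emph{corrector} $\phi_s[F]$ and the \emph{flux} $J_s[F]$ by
\begin{equation}\label{corr}
J_s[F]=B\big(F+\nabla_x\phi_s[F]\big),\qquad \dv_xJ_s[F]=s^{-2}\phi_s[F].
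\end{equation}
To solve this equation, put $e_{y,s}(x)=\exp(-c|x-y|/s)$ and test with $\bar\psi e_{y,s}$. If $c=c(\Lambda)$ is small, the resulting form is coercive on $H^1(e_{y,s}dx)$, a space which does not depend on $y$. The Lax--Milgram lemma gives a unique solution in this space. It depends holomorphically on $B\in L^\infty$, and
\begin{equation}\label{weighted}
\int\big(s^{-2}|\phi_s[F]|^2+|\nabla\phi_s[F]|^2\big)e_{y,s}\lesssim\int|F|^2e_{y,s},\qquad y\in\R^d.
\end{equation}
Integrating in $y$ gives the same estimate without the weight. We also record the energy inequality for $\psi\in H^1(\R^d)$:
\begin{equation}\label{res}
s^{-2}\psi-\dv_xB\nabla_x\psi=g\quad\Longrightarrow\quad s^{-1}\|\psi\|_2+\|\nabla\psi\|_2\lesssim s\|g\|_2.
\end{equation}

Given $Q$, write $\ell=\ell(Q)$ and introduce the Hilbert norms
\begin{align*}
\|f\|_Q&=\Big(\frac1{|Q|}\int_{10Q}|f|^2\Big)^{1/2},\\
\|f\|_{Q,-1}&=\sup\Big\{\frac1{|Q|}\Big|\int f\psi\Big|:\ \psi\in H^1_0(10Q),\ \ell\|\nabla\psi\|_Q\le1\Big\},
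\end{align*}
extended to vectors by summing squares. Note that $\|f\|_{Q,-1}\lesssim\|f\|_Q$. Let $\eta_Q\ge0$ be a smooth function of integral one supported inside $Q$, obtained by translating and dilating a fixed one. Set
$$\Theta_QF=\Big(\ell^{-1}\phi_\ell[F],\ J_\ell[F]-\int\eta_QJ_\ell[F]\Big),$$
with the first entry measured in $\|\cdot\|_Q$ and the second in $\|\cdot\|_{Q,-1}$. By \eqref{weighted},
\begin{equation}\label{offdiag}
\|\Theta_QF\|^2|Q|\lesssim\int|F|^2e_{x_Q,\ell},\qquad\sum_{\ell(Q)=s}\|\Theta_QF\|^2|Q|\lesssim\|F\|_2^2.
\end{equation}
We let $T_Q$ be the restriction of $\Theta_Q$ to constant vectors. Thus $\|T_Q\|\lesssim1$.

We shall need three Littlewood--Paley estimates. Let $P_s=(1-s^2\Delta)^{-1}$, let $\E_s$ denote averaging over the dyadic cubes of side $s$, and let $s$ run through the powers of $2$. Then
\begin{align}
&\sum_s\|s\nabla P_sg\|_2^2+\sum_s\|\E_s(g-P_sg)\|_2^2\lesssim\|g\|_2^2,\label{LP1}\\
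&\sum_ss^{-2}\|g-P_sg\|_2^2\lesssim\|\nabla g\|_2^2,\label{LP2}\\
&\sum_Q\Big\|g-\int\eta_Qg\Big\|_{Q,-1}^2|Q|\lesssim\|g\|_2^2.\label{LP3}
\end{align}
The first two follow from Plancherel's theorem. For the second sum in \eqref{LP1} one also uses $\|\E_sg\|_2\lesssim\|(1-s^2\Delta)^{-1/8}g\|_2$, which is dual to the fact that step functions on a grid belong to $H^{1/4}$. For \eqref{LP3}, write $g=P_\ell g-\ell\dv V$ with $V=\ell\nabla P_\ell g$. Poincar\'e's inequality for the first term and integration by parts for the second give $\|g-\int\eta_Qg\|_{Q,-1}\lesssim\|V\|_Q$, and \eqref{LP1} applies.

Now fix $R$ and a unit vector $p$. Let $\zeta\in C_c^\infty(2R)$ be a standard cutoff equal to $1$ on $R$. With $\sigma=\epsilon\ell(R)$, define
$$f=\phi_\sigma[\zeta p],\qquad b=\zeta p+\nabla_xf.$$
Then $\sigma^{-1}\|f\|_2+\|\nabla f\|_2+\|b\|_2\lesssim|R|^{1/2}$. Let $\zeta_1$ be a cutoff supported in $R$ and equal to $1$ off a boundary layer of width $\epsilon^{1/2}\ell(R)$. We have
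$$|\E_Rb-p|=\big|\E_R\big((1-\zeta_1)\nabla f-f\nabla\zeta_1\big)\big|\lesssim\epsilon^{1/4}.$$
We fix $\epsilon$ so small that \eqref{Tb1} holds.

To prove \eqref{Tb2}, let $s=\ell(Q)\le\ell(R)$ and split
$$\E_Qb=b-(b-P_sb)-(P_sb-\E_QP_sb)+\E_Q(b-P_sb).$$
We apply $\Theta_Q$ to the four terms in turn.

Since $\dv_xBb=\sigma^{-2}f$, the function $\psi=\phi_s[b]$ solves the equation in \eqref{res} with $g=\sigma^{-2}f$. Hence $s^{-1}\|\psi\|_2+\|\nabla\psi\|_2\lesssim(s/\sigma)|R|^{1/2}$. As $J_s[b]=Bb+B\nabla\psi$, estimate \eqref{LP3} for $Bb$ gives
$$\sum_{Q\subseteq R}\|\Theta_Qb\|^2|Q|\lesssim\|Bb\|_2^2+\sum_{s\le\ell(R)}(s/\sigma)^2|R|\lesssim|R|.$$

Next, $b-P_sb=(\zeta-P_s\zeta)p+\nabla v$ with $v=f-P_sf$. The function $\psi=\phi_s[\nabla v]+v$ solves the equation in \eqref{res} with $g=s^{-2}v$, and $J_s[\nabla v]=B\nabla\psi$. Together with \eqref{offdiag}, this yields
$$\sum_{\ell(Q)=s}\|\Theta_Q(b-P_sb)\|^2|Q|\lesssim s^2\|\nabla\zeta\|_2^2+s^{-2}\|f-P_sf\|_2^2.$$
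By \eqref{LP2}, the sum over $s\le\ell(R)$ is $\lesssim|R|$.

For the third term, the first part of \eqref{offdiag} gives
\begin{align*}
\sum_{\ell(Q)=s}\|\Theta_Q(P_sb-\E_QP_sb)\|^2|Q|&\lesssim s^{-d}\iint|P_sb(x)-P_sb(y)|^2e^{-c|x-y|/s}\,dx\,dy\\
&\lesssim\|s\nabla P_sb\|_2^2.
\end{align*}
The fourth term is a constant vector, so it contributes at most $C\|\E_s(b-P_sb)\|_2^2$ at scale $s$. Both are summed by \eqref{LP1}, and \eqref{Tb2} follows.

\subsection{Proof of Lemma \ref{Tb}}

Let $v_Q$ be a unit eigenvector of $T_Q^*T_Q$ for its largest eigenvalue, so that
\begin{equation}\label{sing}
\|T_Q\xi\|\ge\|T_Q\|\,|\xi\cdot\bar v_Q|,\qquad\xi\in\CC^n.
\end{equation}
Put $\lambda=\sqrt{32}\,C_0$. The unit sphere of $\CC^n$ is covered by boundedly many balls of radius $1/(4\lambda)$. It is therefore enough to fix a unit vector $p$ and to sum over the family $\mathcal D$ of cubes with $|v_Q-p|\le1/(4\lambda)$. The quantity
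$$K(\varepsilon)=\sup_R\frac1{|R|}\sum_{\substack{Q\subseteq R,\ Q\in\mathcal D\\ \varepsilon<\ell(Q)<1/\varepsilon}}\|T_Q\|^2|Q|$$
is finite for each $\varepsilon>0$.

Given $R$, take the function $b$ associated with $R$ and $p$. Let $\{Q_k\}$ be the maximal dyadic subcubes of $R$ for which $\E_{Q_k}|b|>\lambda$ or $\re\E_{Q_k}b\cdot\bar p<1/2$. Let $E'$ be the union of those satisfying the first inequality, and let $E=R\setminus\bigcup Q_k$. Then $|E'|\le C_0\lambda^{-2}|R|=|R|/(32C_0)$, and by \eqref{Tb1},
$$\tfrac34|R|\le\re\int_Rb\cdot\bar p\le\tfrac12|R|+(C_0|R|)^{1/2}(|E|+|E'|)^{1/2}.$$
Hence $|E|\ge\eta|R|$ with $\eta=1/(32C_0)$.

If $Q\in\mathcal D$ is a subcube of $R$ not contained in any $Q_k$, then $|\E_Qb\cdot\bar v_Q|\ge\frac12-\frac14$. By \eqref{sing}, $\|T_Q\|\le4\|T_Q\E_Qb\|$. We use \eqref{Tb2} for these cubes, and the definition of $K(\varepsilon)$ inside each $Q_k$. The result is
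$$K(\varepsilon)\le16C_0+(1-\eta)K(\varepsilon).$$
Thus $K(\varepsilon)\le16C_0/\eta$, and we let $\varepsilon\to0$.\qed

\subsection{Effective matrices and the angular variable}

We call $Q$ and $Q'$ \emph{neighbors}, and write $Q\sim Q'$, if $2Q\cap2Q'\ne\emptyset$ and $\ell(Q')/\ell(Q)\in\{\frac12,1,2\}$. In that case $2Q\subseteq10Q'$. For $B$ as in subsection \ref{s31}, define a constant $n\times n$ matrix $B_Q$ by
\begin{equation}\label{eff}
B_Qp\cdot q=\int\eta_Q\,B\big(p+\nabla_x\phi_\ell[p]\big)\cdot\big(q+\nabla_x\phi_\ell[q]\big),\qquad\ell=\ell(Q).
\end{equation}
By \eqref{weighted}, $|B_Q|\lesssim1$. Let $\mathcal E_Q(B)$ be the list
$$\ell^{-1}\phi_\ell[e_i],\qquad J_\ell[e_i]-B_Qe_i,\qquad B_Q-B_{Q'}\qquad(1\le i\le n,\ Q'\sim Q).$$
We view it as a vector in a Hilbert space, measuring the three kinds of entries in $\|\cdot\|_Q$, $\|\cdot\|_{Q,-1}$ and the Euclidean norm. We claim that
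\begin{equation}\label{carl}
\sum_{Q\subseteq R}\|\mathcal E_Q(B)\|^2|Q|\lesssim|R|.
\end{equation}
By Lemma \ref{Tb}, it suffices to show that $\|\mathcal E_Q(B)\|\lesssim\sum_{Q'\sim Q}\|T_{Q'}\|$. For unit vectors $p,q$, equation \eqref{corr} gives
$$B_Qp\cdot q-\int\eta_QJ_\ell[p]\cdot q=-\int\phi_\ell[q]\big(J_\ell[p]\cdot\nabla\eta_Q+\ell^{-2}\eta_Q\phi_\ell[p]\big)=O(\|T_Q\|).$$
This takes care of the first two kinds of entries. Let now $Q'\sim Q$ and $\ell'=\ell(Q')$. The difference $\psi=\phi_\ell[p]-\phi_{\ell'}[p]$ solves $\dv_xB\nabla_x\psi=\ell^{-2}\phi_\ell[p]-\ell'^{-2}\phi_{\ell'}[p]$. Caccioppoli's inequality in $2Q$ yields $(\E_Q|\nabla\psi|^2)^{1/2}\lesssim\|T_Q\|+\|T_{Q'}\|$. The same bound then holds for
$$(B_Q-B_{Q'})p=\int\eta_Q\big(B_Qp-J_\ell[p]\big)+\int\eta_QB\nabla_x\psi+\int\eta_Q\big(J_{\ell'}[p]-B_{Q'}p\big),$$
and \eqref{carl} is proved.

Let $B'$ be a second elliptic matrix. When $|z|\,\|B'-B\|_\infty<1/(2\Lambda)$, the matrix $B+z(B'-B)$ is elliptic with constant $2\Lambda$, and $\mathcal E_Q(B+z(B'-B))$ is holomorphic in $z$. Cauchy's estimates, applied to finite partial sums in \eqref{carl}, give
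\begin{equation}\label{carlip}
\sum_{Q\subseteq R}\|\mathcal E_Q(B)-\mathcal E_Q(B')\|^2|Q|\lesssim\|B-B'\|_\infty^2|R|
\end{equation}
if $\|B-B'\|_\infty<1/(4\Lambda)$. Otherwise \eqref{carlip} is immediate from \eqref{carl}. In the same way, $B_Q$ and $\phi_\ell[p]\in H^1(10Q)$ are Lipschitz functions of $B$, the former uniformly in $Q$.

From now on $A$ is as in Theorem \ref{main} and $B=A^T$. We apply the above to $B(\cdot,\theta)$ for each $\theta$, so that all our objects become functions of $\theta$. Put
$$\gamma_Q^2=\int_\Sp\big(\|\mathcal E_Q\|^2+\|\nabla_\Sp\mathcal E_Q\|^2\big)\,d\theta.$$
By \eqref{lip}, \eqref{carl} and \eqref{carlip}, the Hilbert space valued map $\theta\mapsto(|Q|^{1/2}\mathcal E_Q)_{Q\subseteq R}$ is bounded and Lipschitz, with constants $\lesssim|R|^{1/2}$. Therefore
\begin{equation}\label{gamma}
\sum_{Q\subseteq R}\gamma_Q^2|Q|\lesssim|R|.
\end{equation}
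The Sobolev inequality on $\Sp$ provides an exponent $\kappa=\kappa(m)>2$ with
\begin{equation}\label{sob}
\Big(\int_\Sp\|\mathcal E_Q\|^\kappa\,d\theta\Big)^{1/\kappa}\lesssim\gamma_Q.
\end{equation}
Since $B$ is now real, local boundedness \cite[Theorem 8.17]{GT} and \eqref{weighted} also give
\begin{equation}\label{moser}
\|\phi_\ell[p]\|_\infty\lesssim\ell|p|.
\end{equation}

\subsection{Homogeneous solutions}

\begin{lemma}\label{profile}
Let $M(\theta)$ be a real, elliptic, Lipschitz $m\times m$ matrix on $\Sp$. There is a function $g=g_M$ on $\R^m\setminus\{0\}$, homogeneous of degree one, such that
\begin{equation}\label{flux}
\dv_t(wM\nabla g)=0,\qquad\int_\Sp M\nabla g\cdot\theta\,d\theta=1.
\end{equation}
It satisfies $g\approx r$, $|\nabla g|\lesssim1$ and $\|\nabla^2g\|_{L^q(\Sp)}\le C_q$ for all $q<\infty$. For two such matrices,
\begin{equation}\label{stab}
\|g_M-g_{M'}\|_{L^2(\Sp)}+\|\nabla g_M-\nabla g_{M'}\|_{L^2(\Sp)}\lesssim\|M-M'\|_{L^2(\Sp)}.
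\end{equation}
\end{lemma}

\begin{proof}
If $g=rf(\theta)$, then $\nabla g=f\theta+\nabla_\Sp f$. By \eqref{divS}, the equation means that
\begin{equation}\label{sphere}
\mathfrak a(f,\psi):=\int_\Sp M(f\theta+\nabla_\Sp f)\cdot\nabla_\Sp\psi=0,\qquad\psi\in H^1(\Sp).
\end{equation}
The form $\mathfrak a$ is a compact perturbation of a coercive one, and $\mathfrak a(\cdot,1)=0$. By the Fredholm alternative, \eqref{sphere} has a real solution $f$ with $f_+\ne0$. Test it with $\psi\min(f_+/\varepsilon,1)$, where $\psi\ge0$ is smooth. The term in which the derivative falls on the second factor is at least $-C\int_{\{0<f<\varepsilon\}}|\nabla_\Sp f|$, which tends to $0$. Hence $\mathfrak a(f_+,\psi)\le0$. Adding a constant to $\psi$ changes nothing, so this holds for all smooth real $\psi$, and $f_+$ solves \eqref{sphere}. We may thus assume that $f\ge0$.

Annuli in $\R^m$ are connected, so Harnack's inequality gives $f\approx\sup f$. As the coefficients are Lipschitz, the interior $W^{2,q}$ estimates \cite[Chapters 8 and 9]{GT} give the stated bounds for $\nabla g$ and $\nabla^2g$, multiplied by $\sup f$. Taking $\psi=\log f$ in \eqref{sphere}, we find
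$$\int_\Sp M\nabla g\cdot\theta=\int_\Sp\frac{M\nabla g\cdot\nabla g}{f}\approx\sup f.$$
We can therefore normalize $g$ as in \eqref{flux}, and then $f\approx1$.

For \eqref{stab}, put $g'=g_{M'}$, $k=g'/g$ and $\delta=\|M-M'\|_{L^2(\Sp)}$. On the sphere, $\nabla g'=k\nabla g+f\nabla_\Sp k$. Testing the equation of $g$ with $k^2$, and that of $g'$ with $k$, we get
$$\int_\Sp fM\nabla_\Sp k\cdot\nabla_\Sp k=\int_\Sp M\nabla g'\cdot\nabla_\Sp k=\int_\Sp(M-M')\nabla g'\cdot\nabla_\Sp k.$$
Thus $\|\nabla_\Sp k\|_2\lesssim\delta$, and $\|\nabla g'-k_0\nabla g\|_2\lesssim\delta$, where $k_0$ is the mean of $k$. The normalization \eqref{flux} forces $|k_0-1|\lesssim\delta$. Since $g=\nabla g\cdot\theta$ on $\Sp$, and likewise for $g'$, \eqref{stab} follows.
\end{proof}

\subsection{Conclusion of Theorem \ref{main}}\label{s35}

Let $M_Q(\theta)$ be the lower right $m\times m$ block of $B_Q(\theta)$. It is real, bounded and Lipschitz, uniformly in $Q$. It is elliptic by \eqref{eff}, because a vertical vector $p$ is orthogonal to $\nabla_x\phi_\ell[p]$. Let $g_Q=g_{M_Q}$ and $p_Q(\theta)=\nabla g_Q$, and define
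$$V_Q(\theta)=B_Qp_Q,\qquad\Phi_Q(x,\theta)=\phi_\ell[p_Q],\qquad D_Q(x,\theta)=J_\ell[p_Q]-V_Q,\qquad h_Q=g_Q+\Phi_Q.$$
By \eqref{corr} and \eqref{flux},
\begin{align}
&B\nabla h_Q=V_Q+D_Q+B\nabla_t\Phi_Q,\qquad\dv_xD_Q=\ell^{-2}\Phi_Q,\label{id1}\\
&\dv(wV_Q)=0,\qquad\int_\Sp V_Q\cdot\theta\,d\theta=1.\label{id2}
\end{align}
The functions $\ell^{-1}\Phi_Q$ and $D_Q$ are linear combinations of entries of $\mathcal E_Q$, whose coefficients are the components of $p_Q$. These are bounded, and their derivatives are bounded in every $L^q(\Sp)$, $q<\infty$. The product rule, H\"older's inequality and \eqref{sob} give
\begin{equation}\label{small}
\int_\Sp\Big(\ell^{-2}\|\Phi_Q\|_Q^2+\ell^{-2}\|\nabla_\Sp\Phi_Q\|_Q^2+\|D_Q\|_{Q,-1}^2+\|\nabla_\Sp D_Q\|_{Q,-1}^2\Big)d\theta\lesssim\gamma_Q^2.
\end{equation}
By \eqref{stab},
\begin{equation}\label{nb}
\|g_Q-g_{Q'}\|_{L^2(\Sp)}+\|V_Q-V_{Q'}\|_{L^2(\Sp)}\lesssim\gamma_Q,\qquad Q'\sim Q.
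\end{equation}

Since $g_Q\approx r$ and $|\Phi_Q|\lesssim\ell$ by \eqref{moser}, we can fix a constant $K\ge1$ such that $h_Q\approx r$ on the Whitney region
$$W_Q=\{(x,t):(x,|t|)\in U_Q\},\qquad U_Q=2Q\times(K\ell/2,2K\ell).$$
Two such regions meet exactly when the cubes are neighbors. Let $\chi_Q(x,r)\in C_c^\infty(U_Q)$ be a nonnegative partition of unity on $\R^d\times(0,\infty)$, with $|\nabla^j\chi_Q|\lesssim\ell^{-j}$ for $j\le2$. We write
$$[F]_Q=\Big(\frac1{\ell|Q|}\iint_{W_Q}|F|^2w\Big)^{1/2}.$$

Let $u$ be a solution with $|u|\le1$. Put $v=u^2/2$ and $a_Q=\ell[\nabla u]_Q$. Caccioppoli's inequality gives $a_Q\lesssim1$, and for any $F$,
\begin{equation}\label{pair}
\iint_{W_Q}|\nabla v||F|\,w\le a_Q[F]_Q|Q|.
\end{equation}
Fix $R$ and a small power of two $\varepsilon$, and let
$$\mathcal S=\{Q\subseteq R:\ell(Q)\ge\varepsilon\},\qquad I=\sum_{Q\in\mathcal S}a_Q^2|Q|<\infty.$$
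Estimate \eqref{CME} will follow if we show that $I\lesssim|R|$ uniformly in $\varepsilon$.

Call $Q\in\mathcal S$ an \emph{inner} cube if all its neighbors belong to $\mathcal S$, and an \emph{edge} cube otherwise. An edge cube has $\ell(Q)=\varepsilon$ or $10Q\not\subseteq R$, so the sum of $|Q|$ over the edge cubes is $\lesssim|R|$. In what follows, all sums run over $\mathcal S$.

The function $h=\sum\chi_Qh_Q$ is nonnegative and bounded, belongs to $H^1$, and has compact support in $\Omega$. On $W_Q$ with $Q$ inner, $h\approx r$. Testing the equation with $uh$, we obtain
\begin{equation}\label{start}
I\lesssim|R|+\iint h\,A\nabla u\cdot\nabla u\,w=|R|-\iint\nabla v\cdot B\nabla h\,w.
\end{equation}
By \eqref{id1}, $B\nabla h=F_1+F_2+F_3+F_4$, where
\begin{align*}
F_1&=B\sum(\chi_Q\nabla_t\Phi_Q+\Phi_Q\nabla\chi_Q),& F_2&=B\sum g_Q\nabla\chi_Q,\\
F_3&=\sum\chi_QD_Q,& F_4&=\sum\chi_QV_Q.
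\end{align*}
We shall prove that
\begin{equation}\label{goal}
\Big|\iint\nabla v\cdot F_i\,w\Big|\lesssim|R|+\sum\gamma_Qa_Q|Q|,\qquad i=1,\dots,4.
\end{equation}
Then \eqref{start} and \eqref{gamma} give $I\lesssim|R|+|R|^{1/2}I^{1/2}$, and so $I\lesssim|R|$.

For $F_1$, \eqref{goal} follows from \eqref{small} and \eqref{pair}.

The field $F_2$ is bounded, so the regions of the edge cubes contribute $\lesssim|R|$. If $Q$ is inner, then $\sum_{Q'}\nabla\chi_{Q'}=0$ on $W_Q$. There we have $F_2=B\sum_{Q'\sim Q}(g_{Q'}-g_Q)\nabla\chi_{Q'}$, and $[F_2]_Q\lesssim\gamma_Q$ by \eqref{nb}.

We treat $F_3$ one cube at a time. Let $\tilde v$ be $v$ minus its mean on $W_Q$. Since $m\ge2$, the region $W_Q$ is connected, and Poincar\'e's inequality gives $[\tilde v]_Q\lesssim a_Q$. Write $\chi_Q\nabla v=\nabla(\chi_Q\tilde v)-\tilde v\nabla\chi_Q$ and integrate by parts. By \eqref{id1} and \eqref{divS},
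$$-\iint\chi_Q\nabla v\cdot D_Q\,w=\iint\frac{\chi_Q\tilde v}{\ell^2}\,\Phi_Q\,w+\iint\frac{\chi_Q\tilde v}{r}\,\dv_\Sp D_Q^{\tan}\,w+\iint\tilde v\nabla\chi_Q\cdot D_Q\,w,$$
where $D_Q^{\tan}$ is the part of $D_Q$ tangent to $\Sp$. The first integral on the right is $O(\gamma_Qa_Q|Q|)$ by \eqref{small}. The other two are sums of integrals $\iint\psi f\,w$, where $f=f(x,\theta)$, and $\psi$ is compactly supported in $W_Q$ with $[\nabla_x\psi]_Q\lesssim a_Q\ell^{-2}$. Applying the definition of $\|\cdot\|_{Q,-1}$ for each fixed $t$, and then \eqref{small}, we get
$$\Big|\iint\psi f\,w\Big|\lesssim\ell^2|Q|\,[\nabla_x\psi]_Q\Big(\int_\Sp\|f\|_{Q,-1}^2\,d\theta\Big)^{1/2}\lesssim\gamma_Qa_Q|Q|.$$

It remains to consider $F_4$. Let $v_0(x,r)$ be the mean of $v(x,r\theta)$ over $\theta$. Poincar\'e's inequality on spheres gives $[v-v_0]_Q\lesssim a_Q$. By \eqref{id2},
$$\iint\nabla(v-v_0)\cdot F_4\,w=-\iint(v-v_0)\sum\nabla\chi_Q\cdot V_Q\,w,$$
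and this is estimated with \eqref{nb}, exactly as for $F_2$. For $v_0$ we integrate in $\theta$ first. With $\chi=\sum\chi_Q$, and $\beta$ the horizontal part of $\sum\chi_Q\int_\Sp V_Q\,d\theta$, the normalization in \eqref{id2} gives
$$\iint\nabla v_0\cdot F_4\,w=\iint\chi\,\partial_rv_0\,dx\,dr+\iint\beta\cdot\nabla_xv_0\,dx\,dr.$$
The first integral on the right equals $-\iint v_0\,\partial_r\chi$. It is $O(|R|)$, because $\chi=1$ on $U_Q$ for inner $Q$. In the second we insert $1=\partial_rr$ and integrate by parts in $r$ and then in $x$, as in \cite{KP}:
$$\iint\beta\cdot\nabla_xv_0\,dx\,dr=\iint r\,\big(\partial_rv_0\,\dv_x\beta-\nabla_xv_0\cdot\partial_r\beta\big)\,dx\,dr.$$
This identity holds for $v_0\in H^1_{loc}$ by density, since $\beta$ is smooth and compactly supported. We have $r|\nabla\beta|\lesssim1$ everywhere, and $r|\nabla\beta|\lesssim\gamma_Q$ on $U_Q$ for inner $Q$, by \eqref{nb}. As $|\nabla v_0|$ is at most the spherical mean of $|\nabla v|$, \eqref{pair} completes the proof of \eqref{goal}.

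Thus \eqref{CME} holds, and Lemma \ref{criterion} gives $\omega\in A_\infty$.\qed

\section{Failure of Theorem \ref{main} when $A$ is only measurable in $\theta$}\label{s4}

This section contains the proof of Theorem \ref{counter}. The idea is that thin layers in the variables $(x,\theta)$ have a normal which is almost horizontal for large $r$ and almost vertical for small $r$. Their effective matrix therefore depends on $r$. We combine such layers into a matrix which, at the $j$-th of $N$ prescribed scales, responds to the $j$-th of $N$ prescribed functions of $x$ with a strength much larger than $N^{-1/2}$.

\subsection{Laminates}

Let $\mathcal M$ be the set of real symmetric matrices on $\Omega$ with ellipticity constant $\Lambda$, which will be fixed in Lemma \ref{tree}. We write $A_i\xrightarrow{G}A$ if $wA_i$ converges to $wA$ in the sense of $G$-convergence on each ball compactly contained in $\Omega$. For positive symmetric matrices $M,M'$, a number $0<\mu<1$ and a vector $\nu\ne0$, the \emph{laminate} $\mathcal L_\mu(M,M';\nu)$ is the symmetric matrix with quadratic form
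$$\xi\longmapsto\min\big\{\mu\,M(\xi+s\nu)\cdot(\xi+s\nu)+(1-\mu)\,M'(\xi+s'\nu)\cdot(\xi+s'\nu):\ \mu s+(1-\mu)s'=0\big\}.$$
It is a continuous function of $M$, $M'$ and $\nu/|\nu|$. We use the following classical facts, due to Spagnolo, Murat and Tartar; see \cite{T}.

\begin{properties}\mbox{}
\begin{itemize}
\item[(G1)] $G$-convergence makes $\mathcal M$ a compact metrizable space, and is implied by local convergence in measure. It is local: it passes to open subsets, and it holds in $\Omega$ if it holds on each member of a family of open sets covering $\Omega$ up to a null set.
\item[(G2)] If $A_i\xrightarrow{G}A$, $u_i\rightharpoonup u$ in $H^1_{loc}$, and $\dv(wA_i\nabla u_i)$ converges strongly in $H^{-1}_{loc}$, then $A_i\nabla u_i\rightharpoonup A\nabla u$ in $L^2_{loc}$.
\item[(G3)] On an open set, let $A,A'$ be continuous and let $\varphi$ be smooth with $\nabla\varphi\ne0$. The matrices equal to $A$ where the fractional part of $i\varphi$ is less than $\mu$, and to $A'$ elsewhere, $G$-converge on that set to $\mathcal L_\mu(A,A';\nabla\varphi)$ as the integer $i$ tends to infinity. (This is the formula for layered media, with $\varphi$ as a local coordinate.)
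\end{itemize}
\end{properties}

Let $(\varrho,\alpha)$ be the polar coordinates of $(t_1,t_2)$, with $0<\alpha<2\pi$, and let $\tau=\varrho\nabla\alpha$. If $e_1$ is the direction of $x_1$, then $e_1,\tau,\theta$ are orthonormal. Define
$$\am_\mu(A,A')=\mathcal L_\mu(A,A';e_1),\qquad\hm_\mu(A,A')=\mathcal L_\mu(A,A';\tau).$$
Let $\mathcal R\subset\mathcal M$ be the set of radially independent matrices. Let $\mathcal R^*$ consist of those matrices in the $G$-closure of $\mathcal R$ which are continuous on an open set of full measure. If $A,A'\in\mathcal R^*$ and $\rho>0$, then
\begin{equation}\label{closed}
\am_\mu(A,A'),\quad\hm_\mu(A,A'),\quad\mathcal L_\mu\big(A,A';e_1+(\rho/\varrho)\tau\big)\quad\text{belong to }\mathcal R^*.
\end{equation}
Indeed, apply (G3) with $\varphi$ equal to $x_1$, $\alpha$ or $x_1+\rho\alpha$. These functions do not depend on $r$. Hence each layered matrix lies in the closure of $\mathcal R$, by locality, and so does the limit.

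Let $\CC_+=\{\zeta:\re\zeta>0\}$, and let $\Pi$ be the orthogonal projection onto $\{e_1,\tau\}^\perp$. For $\zeta\in\CC_+$ define a real symmetric matrix $M_\zeta=M_\zeta(\theta)$ by
$$M_\zeta\xi\cdot\xi=q_\zeta\big(\xi\cdot e_1,\ \xi\cdot(\tau+\theta)\big)+|\Pi\xi|^2,\qquad q_\zeta(y,y')=\frac{|y+\mathrm i\zeta y'|^2}{\re\zeta}.$$
Since $\Pi\theta=\theta$, these matrices are elliptic, uniformly for $\zeta$ in compact subsets of $\CC_+$. We use the symbols $\am_\mu$ and $\hm_\mu$ also for the arithmetic and harmonic means
$$\am_\mu(\zeta,\zeta')=\mu\zeta+(1-\mu)\zeta',\qquad\hm_\mu(\zeta,\zeta')=\big(\mu/\zeta+(1-\mu)/\zeta'\big)^{-1}.$$
This is consistent, in the sense that
\begin{equation}\label{means}
\am_\mu(M_\zeta,M_{\zeta'})=M_{\am_\mu(\zeta,\zeta')},\qquad\hm_\mu(M_\zeta,M_{\zeta'})=M_{\hm_\mu(\zeta,\zeta')}.
\end{equation}
To see this, note that adding a multiple of $e_1$ to $\xi$ changes only the first argument of $q_\zeta$, and adding a multiple of $\tau$ changes only the second. For $\zeta=a+\mathrm ib$ we have $q_\zeta(y,y')=(y-by')^2/a+ay'^2$. If brackets denote the mean with weights $\mu$ and $1-\mu$, then the minimum of $\langle(y+s-by')^2/a\rangle$ subject to $\langle s\rangle=0$ is $(y-\langle b\rangle y')^2/\langle a\rangle$. This gives the first formula. The second follows from it and the identity $q_\zeta(y,y')=q_{1/\zeta}(y',-y)$.

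\subsection{A laminate which selects one input at each scale}

Let $\sigma$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$. Given $r_0>0$ and $T>1$, put
$$r_j=r_0T^{-j},\qquad\sigma_j(x)=\sigma(x_1/r_j).$$

\begin{lemma}\label{tree}
There are constants $\Lambda$ and $c>0$ for which the following holds. For each $k\ge1$, with $N=2^k$, there are functions $Z_1,\dots,Z_N:\{-1,1\}^N\to[\frac12,2]$ such that:
\begin{itemize}
\item[(1)] $Z_j$ increases by at least $c\,k^{-1}(3/4)^k$ whenever its $j$-th argument changes from $-1$ to $1$.
\item[(2)] For every $r_0$ there are matrices $A^T\in\mathcal R^*$, indexed by $T>1$, such that for each $j\le N$ and each $t$ with $\varrho\ne0$,
$$\lim_{T\to\infty}\ \sup_x\big|A^T(x,r_jt)-M_{Z_j(\sigma_1(x),\dots,\sigma_N(x))}(t/|t|)\big|=0.$$
\end{itemize}
\end{lemma}

All matrices in this section are symmetric, and the superscript $T$ is only an index.

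\begin{proof}
\emph{Switches.} Given $p,s>0$, the roots $\zeta,\zeta'$ of $z^2-2pz+ps$ lie in $\CC_+$. Their arithmetic mean is $p$ and their harmonic mean is $s$. By \eqref{means}, the matrix
$$C_\rho[p,s]=\mathcal L_{1/2}\big(M_\zeta,M_{\zeta'};e_1+(\rho/\varrho)\tau\big)$$
tends to $M_p$ as $\varrho/\rho\to\infty$, and to $M_s$ as $\varrho/\rho\to0$.

\emph{Two inputs.} For small $\delta>0$, consider the following expressions in $z,z',y,y'\in\CC_+$:
\begin{align*}
Y(z,z',y,y')&=\am_{1-\delta}\Big(\am_{1/2}\big(\hm_{1-\delta}(z,y),\hm_{1-\delta}(z',y')\big),\ c_1\Big),\qquad c_1=1+\frac{\mathrm i}{2\delta},\\
\mathcal F(z,z',y,y')&=\hm_{4/5}\big(Y(z,z',y,y'),\ c_2\big),\qquad\frac1{c_2}=5-\frac4{Y(1,1,1,\delta^2)}.
\end{align*}
Put $F(z,z')=\mathcal F(z,z',1,\delta^2)$. By the choice of $c_2$, and by symmetry,
\begin{equation}\label{swap}
F(1,1)=1,\qquad\mathcal F(z,z',\delta^2,1)=F(z',z).
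\end{equation}
As $\delta\to0$, the holomorphic function $Y(z,z',1,\delta^2)$ tends to $(z+\mathrm i)/2$ locally uniformly. Hence $1/c_2\to1+4\mathrm i$, and
$$\lambda:=\partial_zF(1,1)=\frac45\,\frac{\partial_zY}{Y^2}(1,1,1,\delta^2)\longrightarrow-\frac{4\mathrm i}5.$$
Fix $\delta$ so that $c_2\in\CC_+$ and $|\lambda|>3/4$. Then $F$ maps $\CC_+^2$ holomorphically into $\CC_+$.

We choose $\Lambda$ so that $M_\zeta\in\mathcal M$ in the following cases: $|\zeta-1|\le\frac12$; $\zeta$ is one of $c_1,c_2,\bar c_1,\bar c_2$; $\zeta$ is a root used in $C_\rho[1,\delta^2]$ or $C_\rho[\delta^2,1]$. This choice does not depend on $k$. Replacing $c_1,c_2$ by $M_{c_1},M_{c_2}$, we may apply $\mathcal F$ to matrices. By \eqref{closed}, it preserves $\mathcal R^*$.

\emph{$N$ inputs.} Let $\eta=c/k$, where $0<c\le1/6$ is chosen below, and put
$$z_j(x)=1+\eta\,(|\lambda|/\lambda)^k\sigma_j(x).$$
Bisect $\{1,\dots,N\}$ repeatedly, down to singletons. To each resulting interval $I$ we attach a matrix $A_I\in\mathcal R^*$. We set $A_{\{j\}}=M_{z_j(x)}$. If $I$ has left half $I'$ and right half $I''$, we set
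$$A_I=\mathcal F\big(A_{I'},A_{I''},C_\rho[1,\delta^2],C_\rho[\delta^2,1]\big),\qquad\rho=T^{-1/2}r_{\max I'}.$$

Evaluate these matrices at $(x,r_jt)$ and let $T\to\infty$. The ratio $r_j/\rho$ tends to $\infty$ if $j\le\max I'$, and to $0$ otherwise. By \eqref{means}, \eqref{swap} and the continuity of lamination, $A_I-M_{\zeta_I}\to0$ uniformly in $x$, where $\zeta_{\{l\}}=z_l$ and
$$\zeta_I=F(\zeta_{I'},\zeta_{I''})\ \text{ if }j\le\max I',\qquad\zeta_I=F(\zeta_{I''},\zeta_{I'})\ \text{ otherwise.}$$
Let $H_j(z_1,\dots,z_N)$ be the value of $\zeta_I$ for the whole interval. This is a holomorphic function of $z_1,\dots,z_N$. Whenever $j\in I$, the half containing $j$ supplies the first argument of $F$. Consequently $\partial H_j/\partial z_j$ is a product of $k$ values of $\partial_zF$.

By the Schwarz lemma in the bidisc, $F$ maps $D\times D$ into $D$, where $D=\{z:|z-1|\le\eta|z+1|\}$. So if all $|z_l-1|\le\eta$, then all $\zeta_I$ lie in $D$, and $|\zeta_I-1|\le3\eta$. For such $z_l$ we conclude that
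$$\Big|\lambda^{-k}\frac{\partial H_j}{\partial z_j}-1\Big|\le(1+C\eta)^k-1\le\frac12,$$
provided $c$ is small. Let $Z_j=\re H_j$, regarded as a function of $\sigma_1,\dots,\sigma_N$. Integrating along the segment between the two values of $z_j$, we see that changing $\sigma_j$ from $-1$ to $1$ increases $Z_j$ by at least $\eta|\lambda|^k$. This is (1).

Finally, repeat the construction with $c_1,c_2$ and the $z_l$ replaced by their conjugates. Let $A^T$ be obtained by applying $\am_{1/2}$ to the two matrices attached to the whole interval. Since $\am_{1/2}(H_j,\overline{H_j})=Z_j$, (2) follows.
\end{proof}

\subsection{Elliptic measure and $G$-convergence}

Fix a point $X_0=(0,t_0)$ with $|t_0|=1$, and write $\omega_A=\omega_A^{X_0}$. Being locally doubling, elliptic measures give no mass to boundaries of cubes.

\begin{lemma}\label{limits}
Let $A_i\in\mathcal M$.
\begin{itemize}
\item[(1)] If $A_i\xrightarrow{G}A$, then $\omega_{A_i}(O)\to\omega_A(O)$ for every finite union of cubes $O$.
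\item[(2)] Suppose that $A_i-M_{a_i(x)}\to0$ a.e., where $a_i:\R^d\to[\frac12,2]$ converge weak-$*$ to $a$. If $|X_i|\to\infty$, then along a subsequence, suitable positive multiples of $\omega_{A_i}^{X_i}$ converge vaguely to $(1+a)\,dx$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The solutions with a fixed trace $f\in C_c^\infty(\R^d)$ are bounded and have bounded energy. Any weak limit has trace $f$ and, by (G2), solves the equation for $A$. By Lemma \ref{basic}(1) it is the solution with data $f$. Interior H\"older estimates give convergence at $X_0$. Thus $\omega_{A_i}\to\omega_A$ vaguely, and (1) follows since $\omega_A(\partial O)=0$.

(2) We may assume that $A_i\xrightarrow{G}A$. For real $a$ we have $M_a\theta=(1+a)\theta+a\tau$. Since $\tau\cdot\nabla=\varrho^{-1}\partial_\alpha$, every bounded positive $a=a(x)$ satisfies
\begin{equation}\label{explicit}
-\iint M_a\theta\cdot\nabla f\,w=|\Sp|\int(1+a(x))f(x,0)\,dx,\qquad f\in C_c^\infty(\R^n).
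\end{equation}
In particular $\dv(wM_{a_i}\nabla r)=0$ in $\Omega$, so $\dv(wA_i\nabla r)\to0$ in $H^{-1}_{loc}(\Omega)$. Also $A_i\nabla r\rightharpoonup M_a\theta$. By (G2), $A\theta=M_a\theta$, and $r$ is a solution for $A$.

Let $G_i$ be the Green function of $A_i$ with pole $X_i$, divided by its value at $X_0$. By Lemma \ref{basic}(2) and Harnack's inequality, $G_i$ and its energy are bounded on each fixed ball of $\R^n$ for large $i$. A subsequence converges, locally uniformly in $\Omega$ and weakly in energy on balls, to a solution $G\ge0$ for $A$, with zero trace and $G(X_0)=1$.

Let $c_0=\inf G/r$. If $G-c_0r$ were not identically zero, it would be a positive solution with zero trace. Comparing it with $r$ on arbitrarily large balls, by Lemma \ref{basic}(2), would then give $\inf(G-c_0r)/r>0$, which is false. Hence $G=r$.

By (G2) and the energy bounds, $A_i\nabla G_i\rightharpoonup A\theta=M_a\theta$ in $L^2(w)$ on every ball. Lemma \ref{basic}(3) and \eqref{explicit} now give (2).
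\end{proof}

\subsection{Conclusion of Theorem \ref{counter}}

Call a set \emph{simple} if it is a finite union of closed dyadic subcubes of $[0,1]^d$. We say that a property holds \emph{over} $O\subset\R^d$ if it holds a.e.\ on $O\times\R^m$.

\begin{lemma}\label{step}
Let $O$ be simple, let $A\in\mathcal R$ equal $M_1$ over $O$, and let $\mu<1$ be a power of two. Then there are $A'\in\mathcal R$ and a simple set $O'\subseteq O$ such that $A'$ differs from $A$ only over a set of measure at most $\mu$, and
$$A'=M_1\text{ over }O',\qquad|O\setminus O'|\le2\mu,\qquad\omega_{A'}(O')<\mu.$$
\end{lemma}

\begin{proof}
Choose $r_0$ so that $O$ is a union of dyadic cubes of side $r_0$. Let $k$ be large, and let $T$ be a large power of two. With $A^T$ from Lemma \ref{tree}, define $\hat A=\am_\mu(A^T,M_1)$ over $O$, and $\hat A=A$ elsewhere. Put
$$\omega=\omega_{\hat A},\qquad a_j=1-\mu+\mu Z_j(\sigma_1,\dots,\sigma_N),\qquad\epsilon=c\mu k^{-1}(3/4)^k.$$
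Let $1\le j\le N$. A dyadic cube $Q\subseteq O$ of side $r_j$ is called \emph{good} if it lies at distance at least $T^{1/2}r_j$ from the boundary of its ancestor of side $r_{j-1}/2$. The remaining cubes of side $r_j$ have total measure $\lesssim T^{-1/2}$. Let $Q^\pm$ be the halves of $Q$ on which $\sigma_j=\pm1$. We claim that, for fixed $k$ and all large $T$,
\begin{equation}\label{bias}
\omega(Q^+)-\omega(Q^-)\ge\frac\epsilon7\,\omega(Q)\qquad\text{for every good cube }Q.
\end{equation}

If not, there are good cubes violating \eqref{bias} along a sequence $T\to\infty$. The functions $\sigma_1,\dots,\sigma_{j-1}$ are constant on the ancestor of each of these cubes. Passing to a subsequence, we may assume that $j$ and these constant values are fixed. Translate and dilate $\R^n$ so that $Q$ becomes the unit cube. The ancestors then exhaust $\R^d$, and the pole tends to infinity. By Lemma \ref{tree}(2) and \eqref{means}, the rescaled difference $\hat A-M_{a_j}$ tends to $0$ a.e.

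On each dyadic cube of side $r_{j+1}$, the vector $(\sigma_{j+1},\dots,\sigma_N)$ is uniformly distributed. So the rescaled $a_j$ converge weak-$*$ to a function which takes constant values $a^\pm\le2$ on the two halves of the unit cube. These values are averages over $\sigma_{j+1},\dots,\sigma_N$, and $a^+-a^-\ge\epsilon$ by Lemma \ref{tree}(1). By Lemma \ref{limits}(2), along a subsequence,
$$\frac{\omega(Q^+)-\omega(Q^-)}{\omega(Q)}\longrightarrow\frac{a^+-a^-}{2+a^++a^-}\ge\frac\epsilon6.$$
This contradiction proves \eqref{bias}.

Consider the sums
$$S_j=\sum_{Q\subseteq O,\ \ell(Q)=r_j}\big(\omega(Q)|Q|\big)^{1/2}\le1.$$
Let $Q$ be good, and write $\omega(Q^\pm)=\frac12(1\pm\beta)\omega(Q)$, so that $\beta\ge\epsilon/7$. By the Cauchy--Schwarz inequality, the descendants of $Q$ contribute to $S_{j+1}$ at most
$$\tfrac12\big(\sqrt{1+\beta}+\sqrt{1-\beta}\big)\big(\omega(Q)|Q|\big)^{1/2}\le\big(1-\beta^2/8\big)\big(\omega(Q)|Q|\big)^{1/2}.$$
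For the same reason, the descendants of all the other cubes contribute at most $CT^{-1/4}$. Thus $S_{j+1}\le(1-\epsilon^2/392)S_j+CT^{-1/4}$, and
$$S_{N+1}\le\exp(-N\epsilon^2/392)+CNT^{-1/4}.$$
Now $N\epsilon^2=c^2\mu^2k^{-2}(9/8)^k$ tends to infinity with $k$. We choose first $k$ and then $T$ so that $S_{N+1}<\mu$. Let $O''$ be the union of the closed cubes $Q\subseteq O$ of side $r_{N+1}$ with $\omega(Q)\le|Q|$. Then
$$\omega_{\hat A}(O'')<\mu,\qquad|O\setminus O''|<\mu.$$

It remains to return to $\mathcal R$. For a large power of two $i$, let $E_i$ be the set of $x\in O$ for which the fractional part of $ix_1$ is less than $\mu$. Up to a null set, $E_i$ is simple, and $|E_i|\le\mu$. By (G3), $\hat A$ is the $G$-limit of the matrices equal to $A^T$ over $E_i$ and to $A$ elsewhere. Since $A^T\in\mathcal R^*$, each of these is in turn a $G$-limit of elements of $\mathcal R$ which differ from $A$ only over $E_i$. By Lemma \ref{limits}(1), we can choose $i$ and such an element $A'$ with $\omega_{A'}(O'')<\mu$. We take for $O'$ the closure of $O''\setminus\overline{E_i}$.
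\end{proof}

We now iterate. Start with $A_0=M_1$, $O_0=[0,1]^d$ and $\mu_1=1/8$. Obtain $(A_i,O_i)$ from $(A_{i-1},O_{i-1})$ by Lemma \ref{step} with parameter $\mu_i$. Then choose a power of two $\mu_{i+1}\le\mu_i/2$ so small that $\omega_A(O_i)<\mu_i$ for every $A\in\mathcal M$ which differs from $A_i$ only over a set of measure at most $2\mu_{i+1}$. This is possible by (G1) and Lemma \ref{limits}(1).

The matrices $A_i$ converge a.e.\ to some $A\in\mathcal R$, which differs from $A_i$ only over a set of measure at most $\sum_{l>i}\mu_l\le2\mu_{i+1}$. The compact set $E=\bigcap O_i$ satisfies $|E|\ge1-2\sum\mu_i\ge\frac12$, and $\omega_A(E)\le\mu_i$ for every $i$. Hence $\omega_A(E)=0$, and by Lemma \ref{basic}(1) the same is true for every pole. This proves Theorem \ref{counter}.\qed

\end{document}
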